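\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\setlist[enumerate]{label=\textup{(\roman*)},noitemsep}
\DeclareMathOperator\td{td}
\newcommand{\tdtwo}{\td_2}
\newcommand{\chicc}{\chi_{\textnormal{cc}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}
\title{Excluding a ladder: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which graph classes exclude a ladder, that is, a $2\times k$ grid, as a minor?
Huynh, Joret, Micek, Seweryn, and Wollan answered this in terms of proper colorings that give each $2$-connected subgraph, or just each cycle, a vertex of unique color.
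We present a short, self-contained proof of their theorem.
For one direction we distill their idea into a lemma about deleting a path.
The other direction becomes one application of the pigeonhole principle to parities.

The same authors showed that many disjoint $2\times k$ grid minors in a $3$-connected graph force a $2\times(k+1)$ grid minor.
We replace their long proof by a direct argument with Menger's theorem, which shows that $18k^2+5$ copies suffice.
\end{abstract}
\maketitle

\section{Introduction}

A class of graphs excludes some path precisely when a bounded number of colors suffices to color its members so that each connected subgraph has a vertex of unique color.
Huynh, Joret, Micek, Seweryn, and Wollan~\cite{HJMSW} found the counterpart of this fact for the $2\times k$ grid $L_k$, the ladder with $k$ rungs.

Given a vertex coloring of a graph $G$, say that a subgraph $H$ has a \emph{center} if some color occurs on exactly one vertex of $H$.
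The coloring is \emph{$2$-connected centered} if all connected subgraphs without a cutvertex have a center, and \emph{cycle centered} if all edges and all cycles have one.
We write $\tdtwo(G)$ and $\chicc(G)$, respectively, for the least number of colors in such colorings.
The main theorem of~\cite{HJMSW} reads as follows.

\begin{restatable}{theorem}{MainTheorem}\label{thm:main}
For a graph class $\calC$, each of the following conditions implies the other two.
\begin{enumerate}
\item Some $L_k$ is a minor of no graph in $\calC$.
\item The parameter $\tdtwo$ is bounded on $\calC$.
\item The parameter $\chicc$ is bounded on $\calC$.
\end{enumerate}
\end{restatable}

The other structural theorem of~\cite{HJMSW} mirrors the fact that a connected graph cannot have two disjoint longest paths.
We prove it with a quadratic number of ladders, whereas the original proof needs more than $k^{2k}$ of them.

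\begin{restatable}{theorem}{BumpingTheorem}\label{thm:bumping}
Let $k\ge1$.
If the disjoint union of $18k^2+5$ copies of $L_k$ is a minor of a $3$-connected graph $G$, then so is $L_{k+1}$.
\end{restatable}

It is conjectured in~\cite{HJMSW} that a constant number of copies is enough.
We do not settle this.

The purpose of this note is to give simpler proofs of both theorems, assuming only the theorems of Menger and of Erd\H{o}s and Szekeres.
Let us say what is new in each part and what is not.

The implication (i)~$\Rightarrow$~(ii) is proved in~\cite{HJMSW} by an induction on rooted minor models, with two outcomes and two cases.
We keep its main idea, which is to separate two arcs of a cycle and pass to a block of what remains, so here the gain is in the organization and not in the method.
We isolate a statement about paths (Lemma~\ref{lem:path}): in a $2$-connected graph with no $L_k$ minor, any two vertices are joined by a path whose deletion lowers $\tdtwo$ only a little.
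Deleting such paths one after another produces the rungs of a ladder, with no cases and no branch sets to maintain.

The implication (iii)~$\Rightarrow$~(i) is proved in~\cite{HJMSW} by passing to rungs with equal color sets and then halving the ladder inductively.
Our proof is different and needs no induction: we find a cycle without a center by comparing parities.
This adapts to ladders a known argument for colorings of paths, see Cheilaris, Keszegh, and P\'alv\"olgyi~\cite{CKP}.

The largest saving is in Theorem~\ref{thm:bumping}, whose proof takes up about half of~\cite{HJMSW}.
That proof uses Theorem~\ref{thm:main}, a minor-minimal counterexample, two results of Halin on $3$-connected graphs, and an analysis of long paths in block trees.
We need none of these.
What we do take from it, and prove again, is the way two vertices of a ladder cut out shorter ladders that can be glued together (Lemmas~\ref{lem:rooted} and~\ref{lem:weights}).

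We close with some related work.
Combining Menger's theorem with the Erd\H{o}s--Szekeres theorem, as in Lemma~\ref{lem:two-paths} and in~\cite{HJMSW}, is an older device; see Birmel\'e, Bondy, and Reed~\cite{BBR}.
Theorem~\ref{thm:main} was applied in~\cite{HJMSW} to bound the dimension of posets whose cover graphs exclude a ladder.
Rambaud~\cite{Rambaud} extended it to Cartesian products of a tree and a path, by a longer argument that relies on the Grid-Minor Theorem.
Dumas, Hodor, Mazur, Micek, Rambaud, and Stamoulis~\cite{DHMMRS} obtained a version for graphs with a distinguished set of vertices.

Section~\ref{sec:prelim} fixes terminology and contains the one lemma shared by the two proofs.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:colorings} and Theorem~\ref{thm:bumping} in Section~\ref{sec:bumping}.
These two sections are independent.

\section{Preliminaries}\label{sec:prelim}

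Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint.
For a subgraph $H$ of $G$ we abbreviate $G-V(H)$ to $G-H$.
Let $A$ and $B$ be subgraphs or vertex sets.
An \emph{$A$--$B$ path} is a path that meets $A$ exactly in its first vertex and $B$ exactly in its last vertex.
A vertex set \emph{separates} $A$ from $B$ if it meets every $A$--$B$ path; it may contain vertices of $A$ and $B$.

Menger's theorem (see~\cite[Section~3.3]{Diestel}) states that the maximum number of disjoint $A$--$B$ paths equals the minimum size of a set separating $A$ from $B$.
We use two standard consequences.
In an $r$-connected graph there are $r$ disjoint $A$--$B$ paths whenever $A$ and $B$ have at least $r$ vertices each, and in a $2$-connected graph any two vertices lie on a common cycle.
The Erd\H{o}s--Szekeres theorem~\cite{ES} states that a sequence of more than $(k-1)^2$ distinct integers has a monotone subsequence of length $k$.

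A \emph{$t$-ladder} consists of two disjoint paths $P$ and $Q$, the \emph{rails}, and $t$ disjoint $P$--$Q$ paths $R_1,\dots,R_t$, the \emph{rungs}, whose ends appear in this order along both rails.
The rails may start before $R_1$ and end after $R_t$.
As $L_t$ has maximum degree at most $3$, having an $L_t$ minor is the same as containing a subdivision of $L_t$, and hence the same as containing a $t$-ladder.

\begin{lemma}\label{lem:two-paths}
Let $P$ and $Q$ be disjoint paths in a graph with no $L_k$ minor.
Then every family of disjoint connected subgraphs, each meeting both $P$ and $Q$, has at most $(k-1)^2$ members.
Consequently, some set of at most $(k-1)^2$ vertices separates $P$ from $Q$.
\end{lemma}
\begin{proof}
Choose a $P$--$Q$ path in each member and list these paths in the order of their ends on $P$.
If there are more than $(k-1)^2$, then $k$ of them end on $Q$ in the same or in the opposite order.
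After reversing $Q$ if necessary, they are the rungs of a $k$-ladder, a contradiction.
The last sentence follows by Menger's theorem.
\end{proof}

\section{$2$-connected and cycle centered colorings}\label{sec:colorings}

This section contains the proof of Theorem~\ref{thm:main}.
We first record the elementary properties of $\tdtwo$, which also appear in~\cite{HJMSW}.
A \emph{block} is a subgraph that is maximal subject to being connected and having no cutvertex.
The graph with no vertices has $\tdtwo=0$.

\begin{observation}\label{obs:basic}
Taking subgraphs does not increase $\tdtwo$.
Moreover, $\tdtwo(G)\le |X|+\tdtwo(G-X)$ for all $X\subseteq V(G)$, and $\tdtwo(G)$ is the maximum of $\tdtwo(B)$ over the blocks $B$ of $G$.
\end{observation}
\begin{proof}
For the first statement, restrict the coloring.
For the second, give each vertex of $X$ a color of its own.
For the third, order the blocks so that each has at most one vertex in the union of the earlier ones.
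Permuting colors in one block after another, we can merge optimal colorings of the blocks into a coloring of $G$.
It is $2$-connected centered, since each connected subgraph without a cutvertex lies in a block.
\end{proof}

The next lemma will supply the rungs.

\begin{lemma}\label{lem:path}
Let $G$ be a $2$-connected graph with no $L_k$ minor, and let $s=(k-1)^2+2$.
Any two distinct vertices $x$ and $y$ of $G$ are the ends of a path $R$ with $\tdtwo(G-R)\ge\tdtwo(G)-s$.
\end{lemma}
\begin{proof}
Let $R$ and $R'$ be the two $x$--$y$ paths of a cycle through $x$ and $y$.
Separate the disjoint paths $R-y$ and $R'-x$ using Lemma~\ref{lem:two-paths}, and add $x$ and $y$ to the separator.
This gives a set $X$ of at most $s$ vertices such that each block of $G-X$ avoids $R$ or avoids $R'$.
By Observation~\ref{obs:basic},
\[
\tdtwo(G)-s\le\tdtwo(G-X)\le\max\{\tdtwo(G-R),\,\tdtwo(G-R')\}.\qedhere
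\]
\end{proof}

For the converse we count parities.

\begin{lemma}\label{lem:parity}
If a graph containing a $t$-ladder has a cycle centered coloring with $c$ colors, then $t\le c^22^c$.
\end{lemma}
\begin{proof}
Let $p_i$ and $q_i$ be the ends of the rung $R_i$ on the rails $P$ and $Q$.
Let $S_i$ consist of the vertices of $R_i$, the vertices of $P$ before $p_i$, and the vertices of $Q$ before $q_i$.
For each $i$, record the color of $p_i$, the color of $q_i$, and the set of colors that occur an odd number of times on $S_i$.
If $t>c^22^c$, then two indices $i<j$ have the same record.

The cycle formed by $R_i$, $R_j$ and the parts of the rails between them has vertex set $(S_i\mathbin{\triangle}S_j)\cup\{p_i,q_i\}$.
Each color occurs an even number of times on the symmetric difference $S_i\mathbin{\triangle}S_j$, so a color occurring exactly once on the cycle must be that of $p_i$ or $q_i$.
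But these colors are repeated on $p_j$ and $q_j$.
Hence the cycle has no center, a contradiction.
\end{proof}

With these lemmas in hand we return to the first theorem.

\MainTheorem*

\begin{proof}
Condition (ii) implies (iii) because $\chicc\le\tdtwo$, and (iii) implies (i) by Lemma~\ref{lem:parity}.
To see that (i) implies (ii), let $G$ have no $L_k$ minor, where we may assume $k\ge2$, and let $s=(k-1)^2+2$.
We claim that
\[
\tdtwo(G)\le(k-1)s+1.
\]

Suppose not.
We construct connected subgraphs $B_1\supseteq\dots\supseteq B_k$ without cutvertices such that $\tdtwo(B_i)\ge(k-i)s+2$, and in each $B_i$ a path $R_i$ with distinct ends $x_i$ and $y_i$.
Let $B_1$ be a block of $G$ with the largest $\tdtwo$, and let $x_1$ and $y_1$ be any two of its vertices.
Suppose that $B_i$, $x_i$ and $y_i$ are given and $i<k$.
Then $B_i$ has at least $\tdtwo(B_i)>2$ vertices, so it is $2$-connected.
Let $R_i$ be the $x_i$--$y_i$ path in $B_i$ given by Lemma~\ref{lem:path}, and let $B_{i+1}$ be a block of $B_i-R_i$ with the largest $\tdtwo$.
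Then $\tdtwo(B_{i+1})\ge(k-i-1)s+2$, and in particular $B_{i+1}$ has at least two vertices.
So $B_i$ contains disjoint $\{x_i,y_i\}$--$B_{i+1}$ paths $P_i$ and $Q_i$, starting at $x_i$ and $y_i$ respectively.
Call their last vertices $x_{i+1}$ and $y_{i+1}$.
Finally, let $R_k$ be any $x_k$--$y_k$ path in $B_k$.

Put $V_i=V(B_i)\setminus V(B_{i+1})$ for $i<k$, and $V_k=V(B_k)$.
These sets are disjoint, and $P_i$ and $Q_i$ lie in $V_i$ except for their last vertices.
Thus $P=P_1\cup\dots\cup P_{k-1}$ and $Q=Q_1\cup\dots\cup Q_{k-1}$ are disjoint paths that run through $V_1,\dots,V_k$ in this order.
Each $R_i$ lies in $V_i$ and contains a $P$--$Q$ path.
This gives a $k$-ladder in $G$, a contradiction.
\end{proof}

\section{Bumping a ladder}\label{sec:bumping}

We turn to Theorem~\ref{thm:bumping}.
A $t$-ladder is \emph{rooted} at $\{u,v\}$ if its two rails start at $u$ and $v$.
Suppose that a $t$-ladder rooted at $\{u,v\}$ and a $t'$-ladder rooted at $\{u',v'\}$ are disjoint, and that two disjoint $\{u,v\}$--$\{u',v'\}$ paths meet them only in the roots.
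Then the two ladders and the two paths together form a $(t+t')$-ladder.
We will find $L_{k+1}$ in this way.

Let $k\ge2$ and let $H$ be a subdivision of $L_k$.
Then $H$ is $2$-connected, and it is a $k$-ladder whose rails start on $R_1$ and end on $R_k$.
Give a vertex $v$ of $H$ the \emph{level} $\ell(v)=j$ if it lies on $R_j$, or on a rail strictly between $R_j$ and $R_{j+1}$.

\begin{lemma}\label{lem:rooted}
Let $u$ and $v$ be distinct vertices of $H$, and let $j=\ell(v)$.
If $\ell(u)\ge j$, then $H$ contains a $j$-ladder rooted at $\{u,v\}$.
If $\ell(u)\le j$, then $H$ contains a $(k+1-j)$-ladder rooted at $\{u,v\}$.
\end{lemma}
\begin{proof}
Let $F$ be the component of $H-R_{j-1}$ containing $R_j$, with $F=H$ if $j=1$.
It contains all vertices of level at least $j$.
We find a $j$-ladder rooted at $\{u,v\}$ assuming only that $u,v\in V(F)$.
If $j=1$, a $u$--$v$ path will do.
Otherwise take two disjoint $\{u,v\}$--$R_{j-1}$ paths in $H$.
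They stay in $F$ until their last vertices, which must be the two ends of $R_{j-1}$.
Continue them along the rails of $H$ back to $R_1$, and use the resulting paths as rails.
The rungs are a path between these rails in the connected graph $F$, followed by $R_{j-1},\dots,R_1$.

The vertices of level at most $j$ lie in the component of $H-R_{j+1}$ containing $R_j$, read as $H$ if $j=k$.
So the second statement follows from the same argument with the rungs numbered backwards.
\end{proof}

Define the \emph{weight} of a vertex $v$ of $H$ as $w(v)=\max\{\ell(v),\,k+1-\ell(v)\}$.

\begin{lemma}\label{lem:weights}
The following hold.
\begin{enumerate}
\item For any distinct $u,v\in V(H)$, there is a ladder in $H$ rooted at $\{u,v\}$ with at least $k+1-w(v)$ rungs.
\item Among any three vertices of $H$ there are two, $u$ and $v$, such that $H$ contains a $w(v)$-ladder rooted at $\{u,v\}$.
\end{enumerate}
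\end{lemma}
\begin{proof}
Since $k+1-w(v)=\min\{\ell(v),\,k+1-\ell(v)\}$, either case of Lemma~\ref{lem:rooted} gives (i).
For (ii), sort the three vertices by level and let $v$ be the middle one.
Each case of Lemma~\ref{lem:rooted} then applies to one of the other two vertices, and we take the case with more rungs.
\end{proof}

We recall the statement to be proved.

\BumpingTheorem*

\begin{proof}
A graph of minimum degree at least $3$ has a cycle on at least four vertices, which settles $k=1$.
Let $k\ge2$ and suppose that $G$ has no $L_{k+1}$ minor.
Take $18k^2+5$ disjoint subdivisions of $L_k$ in $G$, with weights as above.
Call one of them $C$, and let $\calH$ be the family of the others.
For each $H\in\calH$ fix three disjoint $H$--$C$ paths, the \emph{legs} of $H$.
By Lemma~\ref{lem:weights}(ii), two of the legs start at vertices $u_H$ and $v_H$ such that $H$ contains a $w(v_H)$-ladder rooted at $\{u_H,v_H\}$.

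\begin{claim}\label{cl:four}
There is a family $\calF\subseteq\calH$ of size $4$ in which each member meets at most one leg of each other member.
\end{claim}
\begin{proof}
Define a graph on $\calH$ by joining two members if one of them meets at least two legs of the other.
By Lemma~\ref{lem:two-paths}, at most $k^2$ members meet both of two given legs of $H$, so at most $3k^2$ members meet at least two legs of $H$.
Hence any $n$ members span at most $3k^2n$ edges, and every nonempty subgraph has a vertex of degree at most $6k^2$.
The graph therefore has a proper coloring with $6k^2+1$ colors.
As $|\calH|>3(6k^2+1)$, some color class has at least four members.
\end{proof}

\begin{claim}\label{cl:one-path}
There are distinct $A,B\in\calF$ and an $A$--$B$ path $S$ from $v_A$ to $v_B$.
\end{claim}
\begin{proof}
For $H\in\calF$, follow the leg starting at $v_H$, and let $f(H)$ be the first member of $(\calF\setminus\{H\})\cup\{C\}$ that it meets.
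At most four of the six pairs in $\calF$ have the form $\{H,f(H)\}$.
Let $\{A,B\}$ be a pair not of this form, and let $D$ be the component of $G-(A\cup B)$ containing $C$.
By Claim~\ref{cl:four}, each of the other two members of $\calF$ has a leg avoiding both $A$ and $B$, and so lies in $D$.
Thus $f(A)$ and $f(B)$ lie in $D$.
After their first vertices, the legs from $v_A$ and $v_B$ reach $f(A)$ and $f(B)$, respectively, without meeting $A\cup B$.
So both $v_A$ and $v_B$ have a neighbor in $D$, and we can route $S$ through $D$.
\end{proof}

By symmetry we may assume that $w(v_A)\le w(v_B)$.

\begin{claim}\label{cl:two-paths}
There are two disjoint $B$--$A$ paths starting at $u_B$ and $v_B$, one of which ends at $v_A$.
\end{claim}
\begin{proof}
Let $G'$ be obtained from $G$ by deleting all vertices of $B$ other than $u_B$ and $v_B$.
Then $G'$ contains $A$, $C$, two legs of $B$, and, by Claim~\ref{cl:four}, two legs of $A$.
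Any vertex $z$ is avoided by one of these legs of $B$ and by one of these legs of $A$, and $C-z$ is connected.
So no single vertex separates $\{u_B,v_B\}$ from $A$ in $G'$.
By Menger's theorem, $G'$ contains two disjoint $\{u_B,v_B\}$--$A$ paths $P$ and $Q$, and these are $B$--$A$ paths in $G$.

Walk along $S$ from $v_A$ to its first vertex $x$ on $P\cup Q$; this happens at $v_B$ at the latest.
Say that $x$ lies on $P$.
Replacing the part of $P$ from $x$ onwards by the subpath of $S$ from $x$ to $v_A$ gives a $B$--$A$ path that ends at $v_A$ and is still disjoint from $Q$.
\end{proof}

By Lemma~\ref{lem:weights}(i), there is a ladder in $A$ with at least $k+1-w(v_A)$ rungs that is rooted at the last vertices of the two paths from Claim~\ref{cl:two-paths}.
These paths join it to the $w(v_B)$-ladder in $B$ rooted at $\{u_B,v_B\}$.
The result is a ladder with at least
\[
k+1-w(v_A)+w(v_B)\ge k+1
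\]
rungs, contrary to our assumption on $G$.
\end{proof}

\end{document}
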